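# Index Theorem and Selection Rule for Unconventional Type-II Nambu-Goldstone Modes in Bose Superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Nambu-Goldstone (NG) mode normally disperses quadratically (type II) only if two broken charges fail to commute. Pan, Liu and Liu found an exception in an $s$-$p$ band superfluid and proposed that such a mode generally appears when the winding of an order-parameter component breaks down. We determine when these unconventional modes occur and how many there are, within Bogoliubov theory, for any compact symmetry group and any smooth local interaction. The winding criterion needs an additional hypothesis, as a two-component counterexample shows. We prove an index theorem: if $r$ components have no source in the others, a change of their homotopy class at isolated singular states forces $r$ quadratic branches. A selection rule then covers every Landau transition, topological or not. Generically, unconventional modes appear if and only if the critical mode transforms like densities of unpaired broken charges, and their number equals its dimension. A solvable $\mathrm O(n)$ model has $n-1$ such modes, produced by the collapse of a degree-two map. They survive quantum fluctuations at $n=\infty$.

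*Introduction.*—Broken symmetries largely fix the low-energy spectrum of an ordered phase. Suppose $N_{BS}$ generators $Q_a$ are broken, and the commutator density $\rho^{ab}\propto\langle[iQ_a,Q_b]\rangle$ has rank $2N_B$. There are then $N_B$ paired (type-B) modes and $N_{BS}-2N_B$ unpaired (type-A) modes [2,3]. Normally the former are quadratic (type II) and the latter linear (type I).

Type-A modes can nevertheless become quadratic. Takahashi and Nitta showed how to read off the dispersions once all zero modes, including accidental ones, are known [4,5]. Their rule does not say when the extra zero modes must occur. Particular cases are known at transitions where a conserved density orders, in $\mathrm O(3)$ rotor models [6] and in $\mathrm U(1)$ chains [7–9], and also in frustration-free models [10]. Pan, Liu and Liu [1] found such a mode in an orbital superfluid and proposed a general mechanism, a transition of the order-parameter projection topology (OPPT). Their argument concerns one component and one mode, contains a step asserted only to hold in general, and gives no necessary condition.

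In this Letter we identify the missing hypothesis and prove the topological mechanism, for arbitrary homotopy classes and any number of modes. We then give a necessary and sufficient symmetry criterion, and show that when all commutators vanish these modes cannot fill a phase. As in Ref. [1], the general results concern the Bogoliubov spectrum. Supporting calculations are in the Supplemental Material (SM).

*The model.*—Consider a lattice condensate $\Psi\in\mathbb C^N$ with energy

$$E=\sum_{\mathbf k}\Psi_{\mathbf k}^\dagger K_{\mathbf k}\Psi_{\mathbf k}+\sum_{\mathbf j}U(\Psi_{\mathbf j}).\tag{1}$$

Momenta are measured from the band bottoms. We assume $K_{\mathbf k}\ge0$, with $K_{\mathbf k}\asymp k^2$ at small $k$. Here $\asymp$ means bounded above and below by positive constant multiples.

Our example has one $s$ orbital and $n\ge2$ orbitals $\mathbf p=(p_1,\dots,p_n)$. Its $K_{\mathbf k}$ is diagonal, with bands $\varepsilon_{\nu\mathbf k}$, and

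$$U=\Delta|\mathbf p|^2+\frac{\gamma_0}{2}|s|^4+\gamma_1|s|^2|\mathbf p|^2+\frac{\gamma_1}{2}\mathrm{Re}(s^{*2}\,\mathbf p\cdot\mathbf p)+\frac{\gamma_2}{8}\left(2|\mathbf p|^4+|\mathbf p\cdot\mathbf p|^2\right)-\mu|\Psi|^2.\tag{2}$$

This potential has $\mathrm U(1)\times\mathrm O(n)$ and time-reversal symmetry. For $n=2$ it is the model of Ref. [1], where $\Delta$ is called $\tilde\Delta$. We take all $\gamma_i>0$ and $\gamma_0\gamma_2>3\gamma_1^2$, and fix the density $\rho$ through $\mu$.

*Superfluid phases.*—The minimization reduces to a strictly convex problem (SM). Near

$$\Delta_c=\rho\,\frac{\gamma_0\gamma_2-2\gamma_1\gamma_2+\gamma_1^2}{\gamma_2+2\gamma_1},\tag{3}$$

the ground states are, up to a global phase,

$$s=\sqrt{\rho_s},\qquad \mathbf p=ia\,\mathbf e_1+b\,\mathbf e_2,\tag{4}$$

where $\mathbf e_1,\mathbf e_2$ are any real orthonormal vectors. Phase $T$ lies at $\Delta<\Delta_c$ and has $b^2\propto\Delta_c-\Delta$. Phase $M$ lies at $\Delta>\Delta_c$ and has $b=0$. For $\gamma_2=\gamma_0$, Eq. (3) reproduces the boundary found in Ref. [1].

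*Unconventional type-II NG modes.*—In phase $M$, choose $\mathbf e_1$ along the first axis. The orbitals $\nu=2,\dots,n$ then decouple, with frequencies (SM)

$$\omega_{\nu\mathbf k}^2=\varepsilon_{\nu\mathbf k}(\varepsilon_{\nu\mathbf k}+\kappa),\qquad \kappa=\frac{2(\gamma_2+2\gamma_1)}{4\gamma_0-4\gamma_1+3\gamma_2}\,(\Delta-\Delta_c).\tag{5}$$

At $\Delta_c$ all $n-1$ rotational NG modes become quadratic together, although $\rho^{ab}=0$.

To describe this in general, let $U=U_\lambda$ be smooth in $\Psi$, with derivatives continuous in a parameter $\lambda$. Let it be invariant under a compact group $G\supset\mathrm U(1)$ of unitary or antiunitary maps. As in Ref. [1], $K_{\mathbf k}$ need not share this symmetry. We regard $\mathbb C^N$ as a real space with

$$\langle x,y\rangle=\mathrm{Re}\,x^\dagger y,\qquad \Omega(x,y)=\mathrm{Im}\,x^\dagger y=\langle ix,y\rangle .$$

At a ground state, put $A=\frac12\nabla^2U\ge0$ and $Z=\ker A$. The numbers of quadratic and linear branches are [4,5]

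$$N_2=\tfrac12\,\mathrm{rank}\,\Omega|_Z,\qquad N_1=\dim Z-2N_2.\tag{6}$$

A short proof is given in the SM.

The symmetry zero modes form $Z_G=\{iQ\Psi\}\subset Z$, and $\Omega|_{Z_G}$ has rank $2N_B$. Its null space $Z_A$ consists of the type-A directions. Define $\mathcal D=iZ_A$, which is orthogonal to $Z_G$. A charge density $q=\Psi^\dagger Q\Psi$ varies as $\delta q=2\langle Q\Psi,\delta\Psi\rangle$, so $\mathcal D$ is the space of gradients of the type-A charge densities. With $\Pi$ the orthogonal projector on $\mathcal D$, set

$$N_u=\dim\Pi Z .\tag{7}$$

This is the rank of the pairing $\Omega$ between $Z_A$ and $Z$. It counts the type-A modes that acquire a canonical partner and become quadratic, and $N_2\ge N_B+N_u$. We call these $N_u$ modes *unconventional*.

*Order-parameter projection topology.*—A change of winding does not by itself give $N_u>0$. Take two components of equal mass, with $\rho=|\psi_1|^2+|\psi_2|^2$, $m=2\,\mathrm{Re}\,\psi_1^*\psi_2$, and

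$$U=\tfrac12g\rho^2+\tfrac12g'm^2+\lambda\rho m-\mu\rho,\qquad g,g',\mu>0.\tag{8}$$

The couplings are real and two-body and involve only two components, so the stated assumptions of Ref. [1] hold. The combinations $\psi_\pm=(\psi_1\pm\psi_2)/\sqrt2$ have the symmetry $\psi_\pm\to e^{\pm i\xi}\psi_\pm$. For small $\lambda$ the minimum has $m=-\lambda\rho/g'$, and the first component traces the ellipse

$$\psi_1(\xi)=\tfrac12\left(\sqrt{\rho+m}\,e^{i\xi}+\sqrt{\rho-m}\,e^{-i\xi}\right).$$

Its winding jumps from $+1$ to $-1$ at $\lambda=0$. Yet the two branches there are $\omega^2=\varepsilon(\varepsilon+2g\rho)$ and $\omega^2=\varepsilon(\varepsilon+2g'\rho)$, and both are linear. The reason is the term $\lambda|\psi_2|^2\psi_1^*\psi_2$, through which $\psi_2$ acts as a source for $\psi_1$. The derivation in Ref. [1] tacitly drops such terms.

Let $W\subset\mathbb C^N$ be a complex subspace of dimension $r$, with orthogonal projector $\pi$. We call a state *singular* if $\pi\Psi=0$. We call $W$ *source-free* if $\pi\nabla U_\lambda=0$ at every singular state, for all $\lambda$. This holds, for example, if reversing the sign of the $W$ components is a symmetry.

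Let $\Sigma$ be a compact manifold, and let $f_\lambda$ map $\Sigma$ into the ground states of $U_\lambda$, jointly continuously in $\lambda$ and the point. The range of $\lambda$ is an interval containing $\lambda_c$, possibly as an end point. When $\pi f_\lambda$ has no zero, it defines a homotopy class $C_\lambda$ of maps $\Sigma\to W\setminus\{0\}\simeq S^{2r-1}$. An *OPPT transition* at $\lambda_c$ is either of the following.

1. **Jump.** $C_\lambda$ takes two different values arbitrarily close to $\lambda_c$.
2. **Collapse.** $C_\lambda$ is nontrivial arbitrarily close to $\lambda_c$, while $\pi f_{\lambda_c}(\Sigma)$ lies in a proper real subspace $L\subset W$.

The winding numbers of Ref. [1] are the case $\Sigma=S^1$, $r=1$.

*Type-II modes from an OPPT transition.*—

**Theorem 1 (index theorem).** *Let $W$ be source-free, with an OPPT transition at $\lambda_c$. Suppose the singular states in $f_{\lambda_c}(\Sigma)$ lie in a finite union of smooth manifolds of dimension at most $\ell$. Then one of these states has*

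$$N_2\ge r-\ell.\tag{9}$$

*If there are finitely many singular states ($\ell=0$), then at one of them $A$ vanishes on all of $W$, and $N_u\ge\dim(Z_A\cap W)$. If $K_{\mathbf k}$ also preserves $W$, then $r$ branches equal the bare bands at every $\mathbf k$.*

*Proof.* The idea is that a direction with nonzero stiffness is inaccessible to nearby ground states, and this freezes the homotopy class.

Extend $A=\frac12\nabla^2U_\lambda$ to all $\Psi$. Since $W$ is source-free,

$$\pi\nabla U_\lambda(\Psi)=2B_\lambda(\Psi)\,\pi\Psi,\qquad B_\lambda(\Psi)=\int_0^1\pi A(\Psi-\pi\Psi+\tau\pi\Psi)\,\pi\,d\tau .\tag{10}$$

Here $B_\lambda$ is a real symmetric operator on $W$. Every ground state therefore satisfies $B_\lambda(\Psi)\pi\Psi=0$. Differentiating the source-free condition along $W^\perp$ gives $\pi A(1-\pi)=0$ at singular states. There $A$ preserves $W$ and equals $B_\lambda$ on it.

Let $\mathcal S$ be the compact set of singular states in $f_{\lambda_c}(\Sigma)$. Suppose, for a contradiction, that $\dim\ker B_{\lambda_c}\le2r-\ell-1$ throughout $\mathcal S$. Near each point of $\mathcal S$, the kernels lie in a smoothly varying spectral subspace of at most this dimension. Their union over $\mathcal S$ is thus covered by finitely many smooth images of manifolds of dimension at most $2r-1$. It has measure zero in $W$.

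Choose $w\ne0$ outside this union, and also outside $L$ in the case of a collapse. By compactness, $B_\lambda(\Psi)w\neq0$ for all $\Psi$ in a neighborhood $\mathcal O$ of $\mathcal S$ and all $\lambda$ near $\lambda_c$. Equation (10) then implies:

(∗) For a ground state in $\mathcal O$, $\pi\Psi$ is never a nonzero real multiple of $w$.

Take a continuous function $\chi\ge0$, equal to $1$ on $\mathcal S$ and zero outside $\mathcal O$. Define

$$\varphi_{\lambda,\tau}=\pi f_\lambda+\tau\,\chi(f_\lambda)\,w,\qquad0\le\tau\le1.$$

If $\pi f_\lambda$ has no zero, (∗) shows that $\varphi_{\lambda,\tau}$ has none. Hence $C_\lambda=[\varphi_{\lambda,1}]$.

The map $\varphi_{\lambda_c,1}$ has no zero either. Where $\chi>0$ this follows from (∗), and where $\chi=0$ the state is not singular. Since $\varphi_{\lambda,1}\to\varphi_{\lambda_c,1}$ uniformly, every defined $C_\lambda$ near $\lambda_c$ equals $[\varphi_{\lambda_c,1}]$. This excludes a jump.

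In the case of a collapse, $w\notin L$ implies that $\varphi_{\lambda_c,1}$ never equals a negative multiple of $w$. The straight-line homotopy to $w$ then avoids zero, so the class is trivial. This excludes a collapse.

Thus some singular state has $\dim\ker B\ge2r-\ell$. The complex subspace $\ker B\cap i\ker B\subset Z$ has real dimension at least $2r-2\ell$, and $\Omega$ is nondegenerate on it. Equation (6) gives Eq. (9).

For $\ell=0$ we have $W\subset Z$, so $i(Z_A\cap W)\subset\Pi Z$. If $K_{\mathbf k}$ preserves $W$, these components decouple and obey the free equation of motion. ∎

*Selection rule.*—Theorem 1 gives a sufficient condition. For a necessary one, let $H\subset G$ be the unbroken group, including its antiunitary elements. By a *Landau transition* we mean, as usual, that $Z=Z_G\oplus V$ at the critical state, where $V\perp Z_G$ is an irreducible real representation of $H$. The space $\mathcal D$ is also a representation of $H$, because $h(ix)=\pm ih(x)$ for $h\in H$.

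**Theorem 2 (selection rule).** *At a Landau transition, $N_u$ is either $0$ or $\dim V$.*

*(a) If $\mathcal D$ contains no copy of $V$, then $N_u=0$.*

*(b) If $\mathcal D$ contains a copy of $V$, then generically $N_u=\dim V$. That is, this value can be reached by an arbitrarily small smooth $G$-invariant change of $U_\lambda$, and it is stable under small changes that preserve $H$, $N_B$ and the type of $V$.*

*When $N_u=\dim V$,*

$$N_2=N_B+\dim V,\qquad N_1=N_{BS}-2N_B-\dim V.\tag{11}$$

*Proof.* Since $\mathcal D\perp Z_G$, we have $\Pi Z=\Pi V$. The map $\Pi:V\to\mathcal D$ commutes with $H$, so it is either zero or injective. This proves the dichotomy and (a).

Suppose it is injective, and let $z+v$, with $z\in Z_G$ and $v\in V$, be null for $\Omega|_Z$. Pairing with $Z_A$ gives $v=0$. Pairing with $Z_G$ gives $z\in Z_A$. Pairing with $V$ imposes $\dim V$ independent conditions on $z$. The null space therefore has dimension $N_{BS}-2N_B-\dim V$, and Eq. (6) gives Eq. (11).

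Under the changes allowed in (b), $V$ and $\mathcal D$ vary continuously, so injectivity is stable. It remains to reach it from $\Pi V=0$. Choose an $H$-equivariant isometry $\iota:V\to\mathcal D$. Define $J$ on $Z_G^\perp$ by $Jv=\iota v$ and $J\iota v=-v$, with $J=0$ on the orthogonal complement of $V\oplus\iota V$.

By the slice theorem [11], a neighborhood of the orbit $G\Psi$ is equivariantly diffeomorphic to $G\times_H(\text{a ball in }Z_G^\perp)$. The vector field $Jx$, cut off radially in the ball, therefore extends to a $G$-equivariant field on $\mathbb C^N$. Let $\Phi_\tau$ be its flow, which fixes the orbit. The potentials $U_\lambda\circ\Phi_\tau^{-1}$ have the same symmetry and the same transition, with critical space $e^{\tau J}V$. Finally, $\Pi e^{\tau J}v=\sin\tau\,\iota v$, which is injective for every small $\tau\neq0$. ∎

Two consequences follow. First, if $V$ is nontrivial, it is orthogonal to the invariant vector $\Psi$. The gauge direction $i\Psi$ then stays unpaired, so one phonon remains linear and

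$$N_u\le N_{BS}-2N_B-1.\tag{12}$$

Second, tuning is unavoidable when $\rho^{ab}=0$. Take an orthonormal basis of generators, with ground-state densities $\bar q_a$, and add $\zeta\sum_a(q_a-\bar q_a)^2$ to $U$. This term is at most two-body. It respects $H$ and the identity component of $G$, and all of $G$ if $\bar q$ is $G$-invariant. It adds $4\zeta\sum_a\langle Q_a\Psi,x\rangle^2$ to the Hessian form, and the vectors $Q_a\Psi$ span $\mathcal D$.

For any $\zeta>0$ the state remains a ground state and $N_u=0$. For any $\zeta<0$, a state that had $N_u>0$ becomes unstable. Such states therefore lie on a stability boundary and cannot fill an open set of couplings with these symmetries.

*Application to the $s$-$p$ model.*—Let $W$ be spanned by $p_2,\dots,p_n$. It is source-free by reflection symmetry, and $r=n-1$. Let $\Sigma$ be the manifold of orthonormal pairs $(\mathbf e_1,\mathbf e_2)$, mapped to the ground states by Eq. (4). Its dimension is $2n-3=2r-1$.

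In phase $T$, the projection $\Sigma\to S^{2n-3}$ has degree $\pm2$ for every $n$ (SM). For $n=2$ it consists of the two time-reversed loops of Ref. [1], each of unit winding. At $\Delta_c$ the image collapses into $i\mathbb R^{n-1}$, and there are just two singular states, with $\mathbf e_1=\pm(1,0,\dots,0)$. Since $Z_A\cap W=i\mathbb R^{n-1}$, Theorem 1 gives $n-1$ unconventional modes with bare dispersion. This agrees with Eq. (5) and saturates Eq. (12), because $N_{BS}=n$.

The dependence on $\ell$ cannot be dropped. At larger $\Delta$, phase $M$ ends as $a\to0$. The winding of $p_1$ around the gauge orbit then collapses with $r=\ell=1$. All $p$ branches there have $\omega^2=\varepsilon(\varepsilon+\gamma_1\rho)$, and none is quadratic.

Theorem 2 accounts for both boundaries. At $\Delta_c$, $V$ consists of the real transverse displacements of $\mathbf p$, and it lies in $\mathcal D$. At $a\to0$, $V$ is the vector representation of $\mathrm O(n)$, while $\mathcal D$ is trivial.

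For $n=2$, the unbroken operation $(s,\mathbf p)\to(s^*,-\mathbf p^*)$ already acts as $-1$ on $V$. The mode of Ref. [1] therefore survives weak perturbations that keep only $\mathrm U(1)\times\mathrm{SO}(2)$ and time reversal, provided the Landau transition persists. This remains true when $W$ ceases to be source-free.

*Detection.*—Approach a Landau transition with $N_u=\dim V$ from the $H$-symmetric side, with $N_B$ constant. Let $\delta$ be the Hessian eigenvalue that vanishes at the transition. Then $\dim V$ branches obey (SM)

$$\omega\asymp k\sqrt{k^2+\delta},\tag{13}$$

uniformly in small $k$ and $\delta$. When $\delta$ crosses zero linearly, their velocities vanish with exponent $1/2$. The exponent found for one model in Ref. [1] thus holds for every symmetry group in Bogoliubov theory. Bragg spectroscopy [12] should be coupled to the charge densities that transform as $V$.

Quantum fluctuations can be included for the model (2) at leading order in $1/n$. We take isotropic hopping and expand about a uniform saddle point (SM). The boundary stays at Eq. (3), and the transverse modes there remain exactly free. The velocity exponent is still $1/2$ in three dimensions. In two dimensions, the setting of Ref. [1], it acquires a logarithm:

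$$v\propto\left[\frac{\Delta-\Delta_c}{|\ln(\Delta-\Delta_c)|}\right]^{1/2}.\tag{14}$$

*Conclusion.*—Projection topology forces quadratic modes when the projected components are source-free, and a single topological transition can force arbitrarily many. At Landau transitions, their presence and number are generically decided by comparing two representations of the unbroken group. The two theorems are exact statements about Bogoliubov spectra, while Eq. (14) is a leading-order large-$n$ result. We have not treated fluctuations at finite $n$, which may also lift the rotational degeneracy when the hopping is anisotropic.

## Supplemental Material

### Ground states and transverse spectrum

Choose $s$ real. Put $\rho_s=s^2$, $\rho_p=|\mathbf p|^2$ and $\mathbf p\cdot\mathbf p=-X+iY$. For $n\ge2$ these variables fill the convex set $\rho_s\ge0$, $\sqrt{X^2+Y^2}\le\rho_p$, and they determine $\mathbf p$ up to $\mathrm O(n)$. Equation (2) becomes

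$$U=\Delta\rho_p+\frac12\Big(\gamma_0-\frac{\gamma_1^2}{\gamma_2}\Big)\rho_s^2+\gamma_1\rho_s\rho_p+\frac{\gamma_2}{4}\rho_p^2+\frac{\gamma_2}{8}\Big[\Big(X-\frac{2\gamma_1}{\gamma_2}\rho_s\Big)^2+Y^2\Big]-\mu\rho .$$

This is strictly convex when $\gamma_0\gamma_2>3\gamma_1^2$. The minimizer is therefore unique and continuous in $\Delta$. It has $Y=0$ and $X=\min(\rho_p,2\gamma_1\rho_s/\gamma_2)$. This gives Eq. (4), with $2a^2=\rho_p+X$ and $2b^2=\rho_p-X$.

Define

$$\kappa=-2\partial_XU=\gamma_1\rho_s-\frac{\gamma_2}{2}X,\qquad \eta=1+\frac{2\gamma_1}{\gamma_2},\qquad \Lambda=\gamma_0-\frac{\gamma_1^2}{\gamma_2}-2\gamma_1+\frac{\gamma_2}{2}.$$

Convexity gives $\Lambda>0$. Stationarity in $s$ and $a$ means $\partial_{\rho_s}U=0$ and $\partial_{\rho_p}U=\kappa/2$. Eliminating $\mu$ at fixed $\rho=\rho_s+\rho_p$ yields

$$\Delta-\Delta_c=\Lambda\Big(\rho_s-\frac\rho\eta\Big)+\frac{\eta\kappa}{2}.$$

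The definition of $\kappa$ gives $X-\rho_p=\eta\rho_s-\rho-2\kappa/\gamma_2$. Hence

$$\Delta-\Delta_c=\Big(\frac\eta2+\frac{2\Lambda}{\eta\gamma_2}\Big)\kappa+\frac\Lambda\eta\,(X-\rho_p).\tag{S1}$$

In phase $T$, $\kappa=0$, so $b^2=\eta(\Delta_c-\Delta)/2\Lambda$. In phase $M$, $X=\rho_p$, which gives the value of $\kappa$ in Eq. (5).

In phase $M$, consider a transverse displacement $\delta\mathbf p=\mathbf x+i\mathbf y$. It changes $\rho_p$ by $x^2+y^2$ and $X$ by $y^2-x^2$, while $Y$ contributes only at fourth order. Thus $\delta U=\kappa x^2$. Each transverse orbital has energy $(\varepsilon+\kappa)x^2+\varepsilon y^2$, which gives the frequencies in Eq. (5).

In the $(s,p_1)$ sector, the amplitudes are stiff by convexity. The relative phase $\phi$, measured from its ground-state value, is stiff through the term $-\frac12\gamma_1\rho_s\rho_p\cos2\phi$. The only zero mode in this sector is the global phase.

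### Degree of the projection in phase $T$

For $a,b>0$, a linear isomorphism identifies the projection with the following map. Form the $n\times2$ matrix $(\mathbf e_1,\mathbf e_2)$ and delete its first row $u^T$, leaving $R\in\mathbb R^{2n-2}$.

Orthonormality gives $R^TR=1-uu^T$, so $R$ has operator norm $1$. Each ray in $\mathbb R^{2n-2}$ contains exactly one matrix of operator norm $1$. If $R^TR$ has eigenvalues $1$ and $\sigma^2<1$, then

$$u=\pm\sqrt{1-\sigma^2}\,\hat u,$$

where $\hat u$ is the unit eigenvector for $\sigma^2$. Both solutions depend smoothly on the ray. Such a ray is therefore a regular value with exactly two preimages.

Reflection of the first coordinate exchanges the two preimages and leaves the map unchanged. It acts on $\mathbb R^n\times\mathbb R^n$ with determinant $+1$ and preserves the three functions $\mathbf e_i\cdot\mathbf e_j$ that define $\Sigma$. It therefore preserves the orientation of $\Sigma$. The two local degrees are equal, and the total degree is $\pm2$.

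### Low-energy excitation spectra

Let $h_{\mathbf k}$ be the Hermitian $2N\times2N$ Bogoliubov energy matrix, and let $\sigma=\mathrm{diag}(1_N,-1_N)$. For small $k\ne0$, $h_{\mathbf k}$ is positive definite and comparable to $A+k^2$. The ordered positive frequencies satisfy

$$\frac1{\omega_j}=\max_{\dim F=j}\ \min_{0\neq x\in F}\frac{x^\dagger\sigma x}{x^\dagger h_{\mathbf k}x}.$$

Comparable energy forms therefore have comparable frequencies.

Let $\Omega|_Z$ have rank $2m$. Choose canonical pairs $(x_j,y_j)$ such that $Z$ is spanned by $m$ full pairs and by the $x$ directions of $\dim Z-2m$ further pairs. Nonnegative forms with the same kernel are comparable. So $A$ is comparable to the sum of squares of the remaining coordinates.

After adding $k^2$, the full pairs have $\omega\asymp k^2$, the half pairs have $\omega\asymp k$, and the rest are gapped. This proves Eq. (6).

For Eq. (13), follow $Z_G$, $Z_A$ and the eigenspace continuing $V$ along the symmetric branch. They vary continuously, and $\Pi$ stays injective on $V$. Symplectic Gram-Schmidt orthogonalization gives canonical coordinates, continuous in $\lambda$, with two properties:

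- $Z_G$ is spanned by $N_B$ full pairs and the $x$ directions of $N_{BS}-2N_B$ further pairs.
- $Z_G\oplus V$ contains in addition the $y$ directions of $\dim V$ of those further pairs.

Call these last coordinates $\mathbf y$, and let $\mathbf z$ collect the coordinates that vanish on $Z_G\oplus V$. The component of a vector along $V$ is $L_1\mathbf y+L_2\mathbf z$, with $L_1$ invertible. For small $\delta$,

$$\langle x,Ax\rangle\asymp\delta\,|L_1\mathbf y+L_2\mathbf z|^2+|\mathbf z|^2\asymp\delta\,|\mathbf y|^2+|\mathbf z|^2,$$

with constants independent of $\delta$. Each of the $\dim V$ pairs then has energy comparable to $k^2x^2+(k^2+\delta)y^2$, which gives Eq. (13).

### Quantum fluctuations at large $n$

Replace $\gamma_i$ by $\gamma_i/n$ and measure densities in units of $n$. Let all $p$ orbitals have the same band $\varepsilon_{\mathbf k}\simeq tk^2$. We use the standard large-$n$ saddle point, as applied to singlet-pairing Bose gases in Ref. [13] and to related critical theories in Refs. [8,9].

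At $n=\infty$ the $s$ orbital and the condensate are classical. The transverse orbitals occupy a self-consistent Gaussian state, and $\rho_p$ and $X$ include their fluctuations. The stationarity conditions keep their form, so Eq. (S1) still holds. On the $M$ side, each transverse orbital has the Hamiltonian

$$\sum_{\mathbf k}\Big[\Big(\varepsilon_{\mathbf k}+\frac\kappa2\Big)p_{\mathbf k}^\dagger p_{\mathbf k}+\frac\kappa4\big(p_{\mathbf k}p_{-\mathbf k}+\mathrm{H.c.}\big)\Big],\qquad\omega_{\mathbf k}^2=\varepsilon_{\mathbf k}(\varepsilon_{\mathbf k}+\kappa).$$

Its ground state has $\langle p^\dagger p\rangle=(\varepsilon+\kappa/2)/(2\omega)-1/2$ and $\langle pp\rangle=-\kappa/(4\omega)$. Therefore

$$X-\rho_p=I(\kappa)=\frac12\int\frac{d^dk}{(2\pi)^d}\left[1-\sqrt{\frac{\varepsilon_{\mathbf k}}{\varepsilon_{\mathbf k}+\kappa}}\right].$$

The function $I$ is increasing and $I(0)=0$. By Eq. (S1), $\kappa$ vanishes continuously at the unshifted $\Delta_c$, where $\omega_{\mathbf k}=\varepsilon_{\mathbf k}$. For $d\ge2$ the depletion vanishes with $\kappa$, so the condensate persists near the boundary.

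In three dimensions $I\propto\kappa$ at small $\kappa$. In two dimensions $I\simeq\kappa\ln(t/\kappa)/(16\pi t)$, and this term dominates Eq. (S1). With $v=\sqrt{t\kappa}$, these give the exponent $1/2$ and Eq. (14), respectively.
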